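# Demazure operators for double cosets: short proofs and explicit dual bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elias, Ko, Libedinsky and Patimo generalized Demazure's theorem on Frobenius extensions to parabolic double cosets. We prove their theorem by extracting one coefficient from an identity in the nilCoxeter algebra. The proof does not assume Demazure's theorem, or even freeness over the invariants, and it gives both dual bases in closed form. We also give a short, self-contained proof of the other main result of their paper, the presentation of the nilCoxeter category. Finally, we show that their conjectured extension of the first theorem to infinite groups fails in type $\tilde A_2$.

## 1. Introduction

### Setting

Let $(W,S)$ be a Coxeter system. We write $x\cdot y$ for a product that is *reduced*, meaning $\ell(xy)=\ell(x)+\ell(y)$. The left and right descent sets of $w$ are $\mathrm{LD}(w)$ and $\mathrm{RD}(w)$. A subset $I\subset S$ is *finitary* if $W_I$ is finite, and $w_I$ is then its longest element.

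Let $V$ be a realization of $W$ over a field or domain $\Bbbk$. Put $R=\mathrm{Sym}(V)$, and let $R^I$ be the ring of $W_I$-invariants. The Demazure operator $\partial_s f=(f-sf)/\alpha_s$ has kernel $R^s$, takes values in $R^s$, and satisfies
$$\partial_s(fg)=f\,\partial_s(g)+\partial_s(f)\,s(g).$$

We keep the three standing assumptions of [EKLP, §3].

* The realization is balanced. We use this only through the braid relations for the $\partial_s$. They give operators $\partial_w$ such that $\partial_v\partial_w=\partial_{vw}$ if $vw$ is reduced, and $\partial_v\partial_w=0$ otherwise.
* The map $\partial_{w_I}:R\to R^I$ is surjective for all finitary $I$.
* The realization is faithful.

For finitary $K\subset I$, the *trace* $R^K\to R^I$ is the restriction of $\partial_{w_Iw_K}$. It is $R^I$-linear, and it lands in $R^I$ because $\partial_{w_Iw_K}\partial_{w_K}=\partial_{w_I}$.

More generally, let $I,J$ be finitary and let $p\in W_I\backslash W/W_J$ have longest element $\overline p$. Then $\partial_{\overline pw_J}$ restricts to a map $\partial_p:R^J\to R^I$, characterized by $\partial_p\partial_{w_J}=\partial_{\overline p}$.

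### The theorems

**Theorem A** ([EKLP, Theorem 4.15]). *Let $L$ be finitary and $I,J\subset L$. Let $d\in W_L$ be the shortest element of $W_IdW_J$, and put $K=I\cap dJd^{-1}$. Let $T:R^K\to R^I$ be the trace. Then $\partial_d$ maps $R^J$ to $R^K$, and there are homogeneous $R^I$-bases $(b_u)$, $(c_u)$ of $R^K$ with*
$$T(b_uc_v)=\delta_{uv}\qquad\text{and}\qquad b_u\in\partial_d(R^J).$$

The *nilCoxeter category* $\mathcal D$ has the finitary subsets of $S$ as objects. Its morphisms $J\to I$ are the $\Bbbk$-linear combinations of those maps $R^J\to R^I$ that are composites of inclusions and traces.

**Theorem B** ([EKLP, Theorem 3.21]). *The $\partial_p$, for $p\in W_I\backslash W/W_J$, form a basis of $\mathrm{Hom}_{\mathcal D}(J,I)$. The category $\mathcal D$ is presented by the one-step inclusions and traces, subject to the braid and nil relations recalled in §4. It is isomorphic to the associated graded of the linearized singular Coxeter monoid.*

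### The known proofs

The simplest earlier proofs that I know are those of [EKLP].

Their proof of Theorem A extends the method of Demazure [D], as presented in [EMTW, §24.3] (see also [EJY]). It has four stages.

1. Quote Demazure's freeness theorem, and deduce its parabolic version.
2. Show that two families are "almost dual", that is, dual modulo invariants of positive degree. This uses self-adjointness of Demazure operators, degree arguments and Howlett's theorem on double cosets.
3. Count ranks to show that the two families are bases.
4. Correct one of them by the Gram–Schmidt process.

Their proof of Theorem B quotes the two main theorems of Elias and Ko [EK]: the singular Matsumoto theorem and the reduction theorem for non-reduced expressions. These contain the difficulty. They are reached in the fifth chapter of [EK], after a theory of reduced expressions, redundancy sets and cores has been developed.

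### What is new

**For Theorem A**, the four stages are replaced by the exact identity
$$w(f)=\sum_{w=y\cdot u}a_y\,\partial_w(b_uf)\qquad(f\in R),$$
which takes a few lines to prove. Freeness and the Frobenius property become conclusions of the argument. The double coset enters only through the equation $b_u=\partial_d(b_{ud})$.

Both bases are given by formulas, namely (1), (3) and (7). The authors of [EKLP, §4.2] knew no explicit dual bases beyond the permutation realization of the symmetric group. Our formula holds in all types, though it is a signed sum and not a cancellation-free rule.

**For Theorem B**, we prove the required theorems of Elias and Ko directly from one formula for descent sets (Lemma 1). We use no redundancy sets, cores or classification of finite Coxeter groups.

**Section 5** gives a counterexample to [EKLP, Conjecture 4.24].

Sections 3, 4 and 5 are independent of one another. No result of [EKLP] or [EK] is used.

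### Sources of ideas

The $b_u$ are the classical Schubert representatives of [BGG, D]. After reindexing, they are also one of the two almost dual families in [EKLP]. Collecting Schubert polynomials into an element of the nilCoxeter algebra is an idea of Fomin and Stanley [FS], and its inverse appears in type $A$ in [FK]. Alternating sums like (3) occur in Kaji's double Schubert polynomials [Ka]. For the symmetric group, explicit dual bases are classical [M].

Lemma 1 is a form of Deodhar's lemma. The graph in §4 is that of the facial weak order [DHP], whose relevance is noted in [EK]. The relations and rotation sequences are due to [EK], and similar zigzags appear in [BH]. The induction in Proposition 4(a) is the usual one for Matsumoto-type theorems. A factorization like the one in Proposition 4(b) appears in [EKLP2, §2.3].

## 2. A lemma on descents

Put $W^M=\{y\in W:\mathrm{RD}(y)\cap M=\emptyset\}$. We use the exchange condition and the following textbook facts, along with their mirror images [BB, Chapters 1–3].

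* Every $w$ is uniquely $yz$ with $y\in W^M$ and $z\in W_M$, and all such products are reduced.
* If $M\subset\mathrm{RD}(w)$, then $M$ is finitary and $z=w_M$.
* If $M$ is finitary and $z\in W_M$, then $\ell(zw_M)=\ell(w_Mz)=\ell(w_M)-\ell(z)$. Hence conjugation by $w_M$ permutes $M$, and $\mathrm{LD}(zw_M)=M\setminus\mathrm{LD}(z)$.

**Lemma 1.** *If $y\in W^M$ and $z\in W_M$, then*
$$\mathrm{LD}(yz)=\mathrm{LD}(y)\cup\big(S\cap y\,\mathrm{LD}(z)\,y^{-1}\big).$$

*Proof.* The inclusion $\supset$ is clear. Let $s\in\mathrm{LD}(yz)\setminus\mathrm{LD}(y)$. The exchange condition gives $syz=yz'$ with $z'\in W_M$ shorter than $z$. Put $r=z'z^{-1}\in W_M$. Then $sy=y\cdot r$, so $\ell(r)=1$. Since $rz=z'$, we have $r\in\mathrm{LD}(z)$. ∎

## 3. Proof of Theorem A

### Step 1: the identity

Choose a homogeneous $P\in R$ with $\partial_{w_L}P=1$, and put
$$b_u=\partial_{u^{-1}w_L}P\qquad(u\in W_L).\tag{1}$$
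Then $b_1=1$, and for $s\in L$,
$$\partial_sb_u=\begin{cases}b_{us}&\text{if }s\in\mathrm{RD}(u),\\0&\text{otherwise.}\end{cases}\tag{2}$$

Let $N$ be the nilCoxeter algebra of $W_L$ with *central* coefficients in $R$. It has an $R$-basis $(e_w)_{w\in W_L}$, with $e_ve_w=e_{vw}$ if $vw$ is reduced and $e_ve_w=0$ otherwise. Put $B=\sum_u b_ue_u$. Since $B-1$ is nilpotent, $B$ has an inverse $B^{-1}=\sum_y a_ye_y$. The geometric series gives $a_1=1$ and
$$a_y=\sum_{k\ge1}\ \sum_{\substack{y=y_1\cdot\ldots\cdot y_k\\ y_i\ne1}}(-1)^k\,b_{y_1}\cdots b_{y_k}\qquad(y\neq1).\tag{3}$$
In particular, each $a_y$ is homogeneous.

Let $s$ and $\partial_s$ act on $N$ through the coefficients. Equation (2) says that $\partial_sB=Be_s$. The Leibniz rule therefore gives
$$\partial_s(BF)=B\,(\partial_s+e_s\,s)F\qquad(F\in N).\tag{4}$$
Iterate this along a reduced word $w=s_1\cdots s_n$ in $W_L$. For $f\in R$ we get
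$$B^{-1}\partial_w(Bf)=(\partial_{s_1}+e_{s_1}s_1)\cdots(\partial_{s_n}+e_{s_n}s_n)f.$$
On the right, $e_w$ arises only by taking the second summand in every factor. Comparing coefficients of $e_w$ yields
$$\sum_{w=y\cdot u}a_y\,\partial_w(b_uf)=w(f).\tag{5}$$

We also need the case $F=B^{-1}$ of (4), which reads $\partial_s(B^{-1})=-e_s\,s(B^{-1})$. Applying $s$, which fixes the left side, gives $\partial_s(B^{-1})=-e_sB^{-1}$. That is,
$$\partial_sa_y=\begin{cases}-a_{sy}&\text{if }s\in\mathrm{LD}(y),\\0&\text{otherwise.}\end{cases}\tag{6}$$

### Step 2: dual bases

In this step $K$ may be any subset of $I$. Put $x=w_Iw_K$ and $U=W_I\cap W^K$. For $u\in W_I$ we have $\ell(xu^{-1})=\ell(w_I)-\ell(uw_K)$. So the reduced factorizations $x=y\cdot u$ are exactly those with $u\in U$. Define
$$c_u=x^{-1}(a_{xu^{-1}})\qquad(u\in U).\tag{7}$$

For $u\in U$ we have $b_u\in R^K$ by (2). Also $c_u\in R^K$. Indeed, for $k\in K$, the simple reflection $xkx^{-1}$ is not a left descent of $x$, because $xk$ is longer than $x$. So it is not a left descent of the prefix $xu^{-1}$, and it fixes $a_{xu^{-1}}$ by (6).

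Take $w=x$ in (5) and apply $x^{-1}$, which fixes $R^I$. We obtain
$$f=\sum_{u\in U}c_u\,T(b_uf)\qquad(f\in R^K).\tag{8}$$
Thus the $c_u$ span $R^K$ over $R^I$.

They are also independent, since the $a_y$ with $y\in W_I$ are. To see this, take a nontrivial $R^I$-linear combination of the $a_y$, and a longest $y$ that occurs in it. By (6), $\partial_{y^{-1}}$ extracts the coefficient of $a_y$ up to sign, so the combination is nonzero.

Hence $(c_u)$ is a basis, and setting $f=c_v$ in (8) gives $T(b_uc_v)=\delta_{uv}$. It follows that the $b_u$ are independent. For $g\in R^K$, the element $f=g-\sum_uT(gc_u)b_u$ satisfies $T(fc_v)=0$ for all $v$. So $T(fR^K)=0$, and $f=0$ by (8). Thus $(b_u)_{u\in U}$ is a basis too.

### Step 3: the double coset

Now let $K=I\cap dJd^{-1}$. For $k\in K$ we have $k\cdot d=d\cdot j$ with $j\in J$. So $\partial_k\partial_d=\partial_d\partial_j$ kills $R^J$, which shows $\partial_d(R^J)\subset R^K$.

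Let $u\in U$. The product $ud$ is reduced, so (1) gives
$$b_u=\partial_d(b_{ud}).$$
By the mirror image of Lemma 1, $\mathrm{RD}(ud)\subset\mathrm{RD}(d)\cup d^{-1}\mathrm{RD}(u)\,d$. The first set misses $J$ because $d$ is shortest. The second misses $J$ because $\mathrm{RD}(u)\subset I\setminus K$. Hence $b_{ud}\in R^J$ by (2). This proves Theorem A. ∎

**Example.** Let $S_3$ permute $X_1,X_2,X_3$. Take $I=L=\{s_1,s_2\}$, $K=\{s_2\}$ and $P=X_1^2X_2$. Then $U=\{1,s_1,s_2s_1\}$, and the formulas give the dual bases $(1,\ X_1,\ X_1^2)$ and $(X_2X_3,\ -X_2-X_3,\ 1)$.

## 4. Proof of Theorem B

### Expressions as paths

An *expression* from $I$ to $J$ is a sequence $E=[I=I_0,\dots,I_n=J]$ of finitary sets in which each step adds one element (an *up step*, $+s$) or removes one (a *down step*, $-s$). Each step gives a map $R^{I_k}\to R^{I_{k-1}}$: the inclusion for an up step and the trace for a down step. Let $\partial_E:R^J\to R^I$ be the composite. Put
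$$m(E)=w_I\prod_{\text{up steps }k}(w_{I_{k-1}}w_{I_k}),$$
with the factors in order of increasing $k$. Call $E$ *reduced* if the lengths of $w_I$ and of the bracketed factors add. After merging consecutive up steps, this is the definition in [EKLP, §2.2].

Composing the map of step $k$ with $\partial_{w_{I_k}}$ gives $\partial_{w_{I_{k-1}}}$ for a down step, and $\partial_{w_{I_{k-1}}}\partial_{w_{I_{k-1}}w_{I_k}}$ for an up step. Hence
$$\partial_E\,\partial_{w_J}=\begin{cases}\partial_{m(E)}&\text{if $E$ is reduced,}\\0&\text{otherwise.}\end{cases}\tag{9}$$

Consider the directed graph whose vertices are the pairs $(m,J)$ with $m\in W$ and $J\subset\mathrm{RD}(m)$. For $s\in J$ and $x\in W^J$, it has arrows
$$(m,J)\to(m,J\setminus s)\qquad\text{and}\qquad(xw_{J\setminus s},\,J\setminus s)\to(xw_J,\,J).$$
Reduced expressions $E$ starting at $I$ are the same as paths starting at $(w_I,I)$, and the path of $E$ ends at $(m(E),J)$.

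The *height* $2\ell(m)-\ell(w_J)\geq0$ strictly increases along arrows. For $y\in W^M$, left multiplication by $y$ carries paths in the graph of $W_M$ to paths in the graph of $W$.

**Lemma 2.** *A vertex $(m,J)$ is reachable from $(w_I,I)$ if and only if $I\subset\mathrm{LD}(m)$.*

*Proof.* Left descents persist along arrows, so the condition is necessary. Conversely, suppose that $I\subset\mathrm{LD}(m)$ and $(m,J)\ne(w_I,I)$. By induction on height, it suffices to find a predecessor that also satisfies the condition.

If there is $t\in\mathrm{RD}(m)\setminus J$, take $(m,J\cup t)$. Otherwise $\mathrm{RD}(m)=J$, so $m=w_I\cdot v$ with $v\neq1$. Choose $r\in\mathrm{RD}(v)\subset J$. Then $I\subset\mathrm{LD}(mr)$. Write $m=x\cdot w_J$ and $s=w_Jrw_J$. Both $w_Jr=sw_J$ and $w_{J\setminus s}$ have left descent set $J\setminus s$. So $\mathrm{LD}(xw_{J\setminus s})=\mathrm{LD}(mr)$ by Lemma 1, and we take $(xw_{J\setminus s},J\setminus s)$. ∎

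### The relations

The *nil relation* is $[A-s+s]=0$. The *braid relations* are the up-up relations $[A+s+t]=[A+t+s]$, the down-down relations $[A-s-t]=[A-t-s]$, and the switchback relations, which we now describe.

Let $M$ be finitary and write $r^*=w_Mrw_M$. Let $s,t\in M$ satisfy $s\ne t^*$. As in [EK], $s=t$ is allowed. The *rotation sequence* is
$$u_{-1}=t^*,\qquad u_0=s,\qquad u_{n+1}=w_{M_n}u_{n-1}w_{M_n},\qquad\text{where }M_n=M\setminus u_n.$$
Consecutive terms are distinct. Put $C_n=M_n\cap M_{n+1}$, and consider the zigzags
$$Z_n=[M_0,C_0,M_1,\dots,C_{n-1},M_n],\qquad m_n=m(Z_n).$$

**Lemma 3.** *There is a unique $\delta\ge1$ such that $Z_\delta$ is reduced and $m_\delta=w_M$. It satisfies*
$$u_\delta=t,\qquad u_{\delta-1}=w_{M\setminus t}\,s^*\,w_{M\setminus t},\qquad \mathrm{LD}(m_{\delta-1})=M\setminus s.$$

*Proof.* We have $m_0=w_{M_0}$ and $m_{n+1}=m_nw_{C_n}w_{M_{n+1}}$. Conjugation by $w_{M_n}$ exchanges $C_{n-1}$ and $C_n$. By induction,
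$$m_nC_nm_n^{-1}=C_{-1}.\tag{10}$$

Suppose that $Z_n$ is reduced and $m_n\ne w_M$, as is the case for $n=0$. Then $\mathrm{LD}(m_n)=M_0$ and $\mathrm{RD}(m_n)=M_n$, since any further descent would force $m_n=w_M$. Put $z=m_nw_{C_n}\in W^{C_n}$. By (10) and the inclusion $C_{-1}\subset M_0$, we have $m_n=w_{C_{-1}}\cdot z$. So $\mathrm{RD}(z)\subset M_n\setminus C_n$, which misses $M_{n+1}$. Therefore $Z_{n+1}$ is reduced, and $m_{n+1}=z\cdot w_{M_{n+1}}$ is longer than $m_n$. This process must reach $w_M$, which gives $\delta$ and the claim about $\mathrm{LD}(m_{\delta-1})$.

By (10), $\{u_\delta,u_{\delta+1}\}=\{t,s^*\}$. Suppose that $u_\delta=s^*$. Then the prefix $z$ of $m_{\delta-1}$ equals $w_Mw_{M_\delta}=w_{M_0}w_M$, which has left descent $s$. This contradicts $\mathrm{LD}(m_{\delta-1})=M_0$. So $u_\delta=t$ and $u_{\delta+1}=s^*$, and the recursion gives $u_{\delta-1}$. ∎

The *switchback relation* is
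$$[M\setminus s,\ M,\ M\setminus t]=Z_\delta.$$
The commuting relation, listed separately in [EKLP], is the case where $s$ and $t$ lie in different components of $M$.

In every braid relation, the two sides are reduced and have the same $m$. Write $E\sim E'$ if $E$ and $E'$ are connected by braid relations applied to contiguous subwords.

### The relations suffice

**Proposition 4** (Elias–Ko).

(a) *Any two paths from $(w_I,I)$ to $(m,J)$ are equivalent under $\sim$.*

(b) *Every non-reduced expression is equivalent to one containing a subword $[A-r+r]$.*

*Proof.* (a) Induct on the height of $(m,J)$. If one path is empty, so is the other. Paths with the same last arrow are equivalent by induction.

Suppose the last arrows differ. It suffices to find a braid relation whose two sides form paths that start at a common reachable vertex and end with these two arrows. Indeed, after prefixing a path to that vertex, each side is equivalent to one of the given paths by induction. We check reachability by Lemma 2. There are three cases.

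*Both arrows go down*, from $(m,J\cup s)$ and $(m,J\cup t)$. Use the down-down relation starting at $(m,J\cup\{s,t\})$.

*Both arrows go up*, from $(xw_{J\setminus s},J\setminus s)$ and $(xw_{J\setminus t},J\setminus t)$. Put $A=J\setminus\{s,t\}$. Lemma 1 gives
$$\mathrm{LD}(xw_A)=\mathrm{LD}(xw_{J\setminus s})\cap\mathrm{LD}(xw_{J\setminus t})\supset I.$$
Use the up-up relation starting at $(xw_A,A)$.

*One arrow goes down from $(m,M)$, where $M=J\cup t$, and the other goes up from $(m',J\setminus r)$.* Write $m=y\cdot w_M$ and put $s=(w_Jrw_J)^*\neq t^*$. Translate both sides of the switchback relation for $(M,s,t)$ by $y$. This gives two paths from $(yw_{M\setminus s},M\setminus s)$ to $(m,J)$. Since $u_{\delta-1}=r$, they end with the two given arrows, and $m'=ym_{\delta-1}$. By Lemma 3, $w_{M\setminus s}$ and $m_{\delta-1}$ have the same left descents. So Lemma 1 gives $\mathrm{LD}(yw_{M\setminus s})=\mathrm{LD}(m')\supset I$, as required.

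(b) Pass to the shortest non-reduced initial segment. It consists of a path $E$ from $(w_I,I)$ to some $(m,J)$, followed by an up step $[J,M]$. Write $m=y\cdot z$ with $y\in W^M$ and $z\in W_M$, and put $H=\mathrm{LD}(z)$.

By Lemma 1, $\mathrm{LD}(yw_H)=\mathrm{LD}(m)\supset I$. So Lemma 2 gives a path $E_1$ from $(w_I,I)$ to $(yw_H,H)$. Applied to $W_M$, it also gives a path $E_2$ from $(w_H,H)$ to $(z,J)$ that uses only subsets of $M$. Translating $E_2$ by $y$ and using (a), we get $E\sim E_1E_2$.

If $E_2$ had no down step, then $z=w_J$. The final step $(yw_J,J)\to(yw_M,M)$ would then be an arrow, contrary to assumption. So let $-r$ be the last down step of $E_2$. It is followed only by up steps, which end at $M$ and therefore include $+r$. Up-up relations move $+r$ next to $-r$. ∎

### Conclusion

Let $*$ be the Demazure product on $W$. It is the associative product for which $w*s$ is the longer of $w$ and $ws$, and similarly on the left. The element $w_I*g*w_J$ is constant as $g$ runs over a double coset $p$. It equals $g$ when $I\subset\mathrm{LD}(g)$ and $J\subset\mathrm{RD}(g)$. So $\overline p$ is the only element of $p$ with these descents. By Lemma 2, the vertices $(m,J)$ reachable from $(w_I,I)$ are exactly the $(\overline p,J)$.

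Let $\mathcal D''$ be the category defined by the presentation. By (9) and the surjectivity of $\partial_{w_J}$, the relations hold in $\mathcal D$. So there is a full functor $\mathcal D''\to\mathcal D$. By Proposition 4, $\mathrm{Hom}_{\mathcal D''}(J,I)$ is spanned by one reduced expression for each $p$. By (9), that expression maps to $\partial_p$.

The $\partial_p$ are linearly independent because the $\partial_p\partial_{w_J}=\partial_{\overline p}$ are. Indeed, over the fraction field of $R$, each $\partial_w$ is a nonzero multiple of $w$ plus a combination of shorter elements. By faithfulness, the elements of $W$ are distinct field automorphisms, so they are linearly independent. This proves both the basis statement and the presentation.

Finally, the singular Coxeter monoid [EK] has double cosets as morphisms. Composition is given by $\overline{p*q}=\overline p*\overline q$, and an $(I,J)$-coset has length $\ell(p)=2\ell(\overline p)-\ell(w_I)-\ell(w_J)$. For an $(I,J)$-coset $p$ and a $(J,K)$-coset $q$, we have $\overline p*\overline q=(\overline pw_J)*\overline q$. Hence $\ell(p*q)\le\ell(p)+\ell(q)$, with equality exactly when the product of $\overline pw_J$ and $\overline q$ is reduced. On the other hand,
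$$\partial_p\partial_q\partial_{w_K}=\partial_{\overline pw_J}\,\partial_{\overline q}.$$
So $\partial_p\partial_q$ equals $\partial_{p*q}$ when the lengths add, and is zero otherwise. This is the composition law of the associated graded category. Theorem B is proved. ∎

## 5. Finiteness is needed in Theorem A

A realization is *reflection faithful* if the fixed spaces of distinct reflections are distinct hyperplanes. Conjecture 4.24 of [EKLP] predicts that, for such a realization, Theorem A holds for all finitary $I,J$ and all double cosets, with no finitary $L$ required.

**Proposition 5.** *This conjecture is false.*

*Proof.* Take $W$ of type $\tilde A_2$, with $S=\{s_0,s_1,s_2\}$. Let $V$ be the real Kac–Moody realization, in which the simple roots are linearly independent, as are the simple coroots. It satisfies the standing assumptions. It is reflection faithful because the coroots span a copy of the geometric representation, where distinct reflections have non-proportional roots.

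Let $I=J=\{s_1,s_2\}$ and $d=s_0$, so that $K=\emptyset$. Suppose that $\partial_{s_0}(R^I)$ spans $R$ over $R^I$. Comparing linear terms gives
$$V=V^I+\partial_{s_0}\big((\mathrm{Sym}^2V)^I\big).$$

Now $V=V^I\oplus\langle\alpha_1,\alpha_2\rangle$, and the second summand is the reflection representation of $S_3$. Hence
$$(\mathrm{Sym}^2V)^I=\mathrm{Sym}^2(V^I)\oplus\mathbb RQ,\qquad Q=\alpha_1^2+\alpha_1\alpha_2+\alpha_2^2.$$
By the Leibniz rule, $\partial_{s_0}$ maps $\mathrm{Sym}^2(V^I)$ into $V^I+\mathbb R\alpha_0$. Since $s_0\alpha_i=\alpha_i+\alpha_0$ for $i=1,2$, we also have
$$\partial_{s_0}Q=-3(\alpha_0+\alpha_1+\alpha_2)\in V^I.$$
Thus $V=V^I+\mathbb R\alpha_0$. This is impossible, because $V^I$ has codimension two. ∎

## References

[BB] A. Björner and F. Brenti, *Combinatorics of Coxeter Groups*, Graduate Texts in Mathematics 231, Springer, 2005.

[BGG] I. N. Bernstein, I. M. Gelfand and S. I. Gelfand, Schubert cells and cohomology of the spaces $G/P$, *Russian Math. Surveys* 28 (1973).

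[BH] B. Brink and R. B. Howlett, Normalizers of parabolic subgroups in Coxeter groups, *Invent. Math.* 136 (1999).

[D] M. Demazure, Invariants symétriques entiers des groupes de Weyl et torsion, *Invent. Math.* 21 (1973).

[DHP] A. Dermenjian, C. Hohlweg and V. Pilaud, The facial weak order and its lattice quotients, arXiv:1602.03158.

[EJY] B. Elias, D. Juteau and B. Young, Frobenius extensions and the exotic nilCoxeter algebra for $G(m,m,3)$, arXiv:2412.18678.

[EK] B. Elias and H. Ko, A singular Coxeter presentation, arXiv:2105.08563.

[EKLP] B. Elias, H. Ko, N. Libedinsky and L. Patimo, Demazure operators for double cosets, arXiv:2307.15021.

[EKLP2] B. Elias, H. Ko, N. Libedinsky and L. Patimo, Singular light leaves, arXiv:2401.03053.

[EMTW] B. Elias, S. Makisumi, U. Thiel and G. Williamson, *Introduction to Soergel Bimodules*, Springer, 2020.

[FK] S. Fomin and A. N. Kirillov, The Yang–Baxter equation, symmetric functions, and Schubert polynomials, *Discrete Math.* 153 (1996).

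[FS] S. Fomin and R. P. Stanley, Schubert polynomials and the nilCoxeter algebra, *Adv. Math.* 103 (1994).

[Ka] S. Kaji, Equivariant Schubert calculus of Coxeter groups, *Proc. Steklov Inst. Math.* 275 (2011).

[M] I. G. Macdonald, *Notes on Schubert Polynomials*, LaCIM, Montréal, 1991.
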